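\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diam}{diam}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}
\title[Average $L$-values beyond the stable range]
{Average $L$-values beyond the stable range:\\ mean square, congruences, and non-vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

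This paper concerns the exact average formula of Michel and Ramakrishnan \cite{MR}, and what remains of its stability when the level is small compared with the discriminant. We begin with the formula.

Let $K=\Q(\sqrt{-D})$, where $-D<0$ is an odd fundamental discriminant. Write $h$ for the class number and $u=|\cO_K^\times|/2$. For $A\in\Pic(\cO_K)$ let $r_A(m)$ count the integral ideals of norm $m$ in $A$. For a character $\Psi$ of $\Pic(\cO_K)$ put $r_\Psi=\sum_A\Psi(A)r_A$; the trivial character is $1_K$. Throughout, $N$ is a prime inert in $K$, $k\ge1$, and $m\ge 1$ is prime to $N$. Let $\cF_{2k}(N)$ be the set of normalized newforms $f=\sum a_m(f)q^m$ of weight $2k$ on $\Gamma_0(N)$. With $L(k,f,\Psi)$ the central Rankin--Selberg value and $\langle f,f\rangle=\int_{Y_0(N)}|f|^2y^{2k-2}dx\,dy$, set
\[
\Lambda(f,\Psi)=\frac{(2k-2)!\,D^{1/2}u^2}{2\pi(4\pi)^{2k-1}}\,\frac{L(k,f,\Psi)}{\langle f,f\rangle},
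\qquad
\cA_k(\Psi,m)=\sum_{f\in\cF_{2k}(N)}\Lambda(f,\Psi)\frac{a_m(f)}{m^{k-1}},
\]
and $\cA_k(\Psi)=\cA_k(\Psi,1)$. The numbers $\Lambda(f,\Psi)$ are non-negative, and they are algebraic by \cite{Sh}. The main theorem of \cite{MR}, written class by class (\cite[Theorem 1, Lemma 2.1]{MR} and \cite[IV.5]{GZ}), is the identity
\begin{gather}
\cA_k(\Psi,m)=uh\,r_\Psi(m)-\delta\,\frac{12h^2}{N-1}\,\sigma(m)+\cE_k(\Psi,m),\label{MR}\\
\cE_k(\Psi,m)=u^2\sum_A\Psi(A)\sum_{0<n<mD/N}b_A(n)\,r_A(mD-nN)\,P_{k-1}\Bigl(1-\frac{2nN}{mD}\Bigr).\label{E}
\end{gather}
Here $\sigma$ is the sum of divisors, $P_\ell$ is the Legendre polynomial, and $\delta$ is $1$ if $(k,\Psi)=(1,1_K)$ and $0$ otherwise. The integer $b_A(n)$ is $2^{\omega((n,D))}$ times the number of ideals of norm $n$ in a genus determined by $A$ and $N$. We use only that it is independent of $k$ and that $0\le b_A(n)\ll_\eps n^\eps$.

In the \emph{stable range} $N>mD$ the sum \eqref{E} is empty. Outside that range, estimating it term by term gives $\cA_k(\Psi)\sim uh$ for $N>D^{1/2+\eps}$, as in \cite{MR}, or for $k^{1/2}N>D^{1/2+\eps}$ if one uses the decay of $P_{k-1}$. At that point the asymptotic formula already implies a bound of Weyl strength for each $L(k,f,\Psi)$. The identity has been extended to other levels, base fields and twists by Feigon and Whitehouse \cite{FW}, Nelson \cite{Ne}, File, Martin and Pitale \cite{FMP} and Martin \cite{Ma2}, but for the average $\cA_k(\Psi)$ these works do not go below this threshold. Our purpose is to go below it. The first result says that stability survives in mean square.

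\begin{Theorem}\label{T1}
For all $D,N,m$ as above and $\eps>0$:

{\rm(a)} for every $k\geq 1$,
\[
\frac1h\sum_\Psi|\cE_k(\Psi,m)|^2\ll_\eps(mD)^\eps\Bigl(1+\frac{mD}{kN}\Bigr)\Bigl(\frac{mD^{1/2}}{N}+m^{1/2}D^{1/4}\Bigr);
\]

{\rm(b)} for every $\Psi$ and every $T\ge1$,
\[
\frac1T\sum_{T<k\le2T}|\cE_k(\Psi,m)|^2\ll_\eps(mD)^\eps\Bigl(1+\frac{mD}{TN}\Bigr)^2 .
\]
\end{Theorem}

\begin{Corollary}[Asymptotic stability]\label{C1}
Fix $0<\eta\le1/2$. The formula
\[
\cA_k(\Psi)=uh\,\bigl(1+O(D^{-\eta/8})\bigr)
\]
holds for all but $O_\eta(hD^{-\eta/8})$ characters $\Psi$ if $kN^2\ge D^{1/2+\eta}$. For any given $\Psi$, it holds for all but $O_\eta(TD^{-\eta/8})$ of the $k\in(T,2T]$ if $TN\ge D^{1/2+\eta}$.
\end{Corollary}

In fixed weight, the range $N>D^{1/2+\eps}$ thus becomes $N>D^{1/4+\eps}$ for almost all $\Psi$.

The second result is a form of stability which needs no inequality between the parameters. Fix a place $\cN$ of $\overline\Q$ above $N$. Given a function $\bar a$ from the integers prime to $N$ to the residue field, let $\cA_k(\Psi,m;\bar a)$ be the part of $\cA_k(\Psi,m)$ coming from the $f$ with $n^{1-k}a_n(f)\equiv\bar a(n)\pmod\cN$ for all $n$ prime to $N$.

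\begin{Theorem}[Stability modulo the level]\label{T2}
Let $N\ge5$ and $k\ge2$. Modulo $k(k-1)N$ in the valuation ring of $\cN$,
\[
\cA_k(\Psi,m;\bar a)\equiv
\begin{cases}
\dfrac{12h^2}{N-1}\,\sigma(m)&\text{if $\bar a=\sigma$ and $\Psi=1_K$,}\\[6pt]
0&\text{if $\bar a=\sigma$ and $\Psi\ne1_K$,}\\
\cA_1(\Psi,m;\bar a)&\text{if $\bar a\ne\sigma$.}
\end{cases}
\]
\end{Theorem}

\subsection*{Application to non-vanishing problems}
Call $(k,N)$ \emph{exceptional} for $\Psi$ if $\cA_k(\Psi)=0$, that is, if $L(k,f,\Psi)=0$ for every $f\in\cF_{2k}(N)$. By \cite[Theorem 2]{MR} this does not happen for $N\gg D^{1/2+\eps}$. For $\Psi=1_K$, where
\[
L(k,f,1_K)=L(k,f)L(k,f\otimes\chi_{-D}),
\]
we show that the average is positive in essentially the whole range.

\begin{Theorem}\label{T3}
Let $\Psi=1_K$.

{\rm(a)} If $N\ge5$, then $(k,N)$ is exceptional for at most $2\ord_N(h)$ integers $k\ge2$. There is no such $k$ if $N\nmid h$, nor if $N\ge C(\eps)D^{1/4+\eps}$.

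{\rm(b)} There is an absolute constant $C$ such that, for every $N$, no pair $(k,N)$ with $k\ge C(\log D)^6$ is exceptional. For odd $k$ it suffices that $k\ge C(\log D)^3$.
\end{Theorem}

So for any $K$, among \emph{all} pairs $(k,N)$ with $k\ge2$ and $N\ge5$, at most $2\log h/\log5$ are exceptional. For an arbitrary character we prove the following.

\begin{Theorem}\label{T4}
Let $\Psi$ be any character of $\Pic(\cO_K)$.

{\rm(a)} If $kN\ge C(\eps)D^{1/2+\eps}$, then $L(k,f,\Psi)\ne0$ for some $f\in\cF_{2k}(N)$.

{\rm(b)} If $N\ge5$, then $(k,N)$ is exceptional for $O_\eps(D^{1/4+\eps}N^{-1/2})$ values of $k$.

{\rm(c)} If $(1,N)$ is not exceptional, then the conclusion of Theorem \ref{T3}{\rm(b)} holds for $\Psi$ and $N$. If moreover $N\ge5$, at most $2\log(12h)/\log N$ values of $k$ are exceptional.
\end{Theorem}

The condition in (a) asks only that the number of newforms be a little larger than $h$. In fixed level it reads $k\gg D^{1/2+\eps}$, where the termwise estimate needs $k\gg D^{1+\eps}$. The constants $C(\eps)$, and those in Corollary \ref{C1} and Theorem \ref{T4}(b), depend on Siegel's theorem and are ineffective.

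One would like to exclude exceptional pairs for every $\Psi$ once $kN>D^\eps$. We do not achieve this. In particular, for an arbitrary prescribed $\Psi\neq1_K$ in fixed weight, the exponent $1/2$ is not improved.

\subsection*{Non-vanishing modulo $N$}
The mod $p$ theorems of \cite{MR} assume $N>D$. At the prime $p=N$, the case $m=1$ of Theorem \ref{T2} dispenses with any such assumption. As in \cite{MR}, the conclusion concerns the numerator.

\begin{Corollary}\label{C2}
If $N\nmid6h$, then for every $k\ge2$ some $f\in\cF_{2k}(N)$ has $\ord_\cN\Lambda(f,1_K)\le0$.
\end{Corollary}

\subsection*{Related work}
In weight $2$, congruences between central values and class numbers modulo divisors of $N-1$ go back to Mazur \cite{Maz} and Gross \cite{Gr}; see also \cite{Ma1}. The consequence that $(1,N)$ is exceptional for $1_K$ only if $N-1$ divides $12h$ is recalled in Section 1. The closest precedent known to us for Theorem \ref{T3}(a) is the work of Chida and Wakatsuki \cite{CW}, who show for certain forms on orders of class number one that the toric period is congruent to $h$ modulo $2$. Comparing weights at the ramified prime of a quaternion algebra is an idea found in Serre's letters \cite{Se2}, and we count exceptional weights by Skolem's $p$-adic method. First moments over $\Psi$ are evaluated in \cite{MV,LMY,Ma2}; Theorem \ref{T1}(a) bounds the corresponding variance. The preprint \cite{Pr} bounds the number of eigenforms of level one with a vanishing quadratic twist. In that level $L(k,f,1_K)$ is always zero because of its sign.

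\section{The weight $2$ case, and Gross points in higher weight}

\subsection{The average as a sum of squares}
Let $B\supset K$ be the quaternion algebra ramified at $N$ and $\infty$, and let $R\supset\cO_K$ be a maximal order. Let $V$ be the space of elements of trace zero, with $(v,v')=\frac12\mathrm{tr}(v\bar v')$, and put $v_0=\sqrt{-D}$. Let $\cH_\ell$ be the $\Q$-space of homogeneous harmonic polynomials of degree $\ell$ on $V$. We regard them as functions on the sphere $(v,v)=D$. For $v'\in V$ on the sphere, $v\mapsto P_\ell((v,v')/D)$ belongs to $\cH_\ell$.

Choose representatives $g_i$ of $B^\times\backslash\hat B^\times/\hat R^\times$ and ideles $t_A$ representing the classes $A$, all of them units at $N$. Put $R_i=B\cap g_i\hat Rg_i^{-1}$, $\Gamma_i=R_i^\times/\{\pm1\}$ and $w_i=|\Gamma_i|$. Then $w_i\mid12$ and $\sum1/w_i=(N-1)/12$. Choose $\gamma_A\in B^\times$ with $\gamma_At_A\in g_{i(A)}\hat R^\times$, and set $v_A=\gamma_Av_0\gamma_A^{-1}\in R_{i(A)}$. The $\Gamma_{i(A)}$-orbit of $v_A$ has $w_{i(A)}/u$ elements. Distinct classes with the same $i(A)$ give distinct orbits, because $\hat K^\times\cap\hat R^\times=\hat\cO_K^\times$. Let $X_i$ be the union of the orbits with $i(A)=i$, so that
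\begin{equation}\label{mass}
\sum_i u|X_i|/w_i=h,\qquad |X_i|\le12h .
\end{equation}
Put $\Psi(v)=\Psi(A)$ on the orbit of $v_A$, and $\mu_i(Y)=\sum_{v\in X_i}\Psi(v)Y(v)$.

The space $\bigoplus_i(\cH_{k-1}\otimes\C)^{\Gamma_i}$ has an orthogonal basis of Hecke eigenvectors indexed by $\cF_{2k}(N)$, together with the constant function if $k=1$. The formula of Gross and Hatcher (\cite{Gr,Ha}; see \cite{CST} for the general case) says that $\Lambda(f,\Psi)$ is the squared length of the $f$-component of the functional $(Y_i)\mapsto\sum_A\Psi(A)Y_{i(A)}(v_A)$. Summed over $f$, it reads
\begin{equation}\label{G}
S_k(\Psi):=\cA_k(\Psi)+\delta\frac{12h^2}{N-1}
=\sum_i\frac{u^2}{w_i}\sum_{v,v'\in X_i}\Psi(v)\overline{\Psi(v')}\,P_{k-1}\Bigl(\frac{(v,v')}{D}\Bigr).
\end{equation}
By the addition theorem, the inner sum is a positive multiple of the squared norm of $\mu_i$ on $\cH_{k-1}$. Hence
\begin{equation}\label{crit}
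S_k(\Psi)=0\quad\Longleftrightarrow\quad\text{every $\mu_i$ annihilates $\cH_{k-1}$.}
\end{equation}

\subsection{Weight $2$}
For $k=1$ and $\Psi=1_K$, equations \eqref{mass} and \eqref{G} give
\[
\cA_1(1_K)=\sum_i\frac1{w_i}\Bigl(u|X_i|-\frac{12h}{N-1}\Bigr)^2 .
\]
This can vanish only if $N-1$ divides $12h$. The same case of \eqref{G}, compared with \eqref{MR}, gives $\sum u^2|X_i|^2/w_i=uh+O_\eps(D^{1+\eps}/N)$, whereas $\sum u^2|X_i|/w_i=uh$. By Siegel's bound $h\gg_\eps D^{1/2-\eps}$, there is therefore an $i$ with
\begin{equation}\label{small}
1\le|X_i|\le1+O_\eps(D^{1/2+\eps}/N).
\end{equation}

\subsection{The position of the points at $N$}
The field $K_N$ is unramified over $\Q_N$, and $R_N=\cO_{K_N}\oplus\cO_{K_N}\bj$ with $\bj^2=N$ and $\bj x=\bar x\bj$. By our choice of representatives, every $X_i$ lies in the single orbit
\[
\Sigma=\{\gamma v_0\gamma^{-1}:\gamma\in R_N^\times\}.
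\]
Each $\gamma\in R_N^\times$ lies in a coset $(1+\beta\bj)\cO_{K_N}^\times$ with $\beta\in\cO_{K_N}$, and then
\begin{equation}\label{param}
\gamma v_0\gamma^{-1}=v_0\,\frac{1+N\beta\bar\beta-2\beta\bj}{1-N\beta\bar\beta}.
\end{equation}
In particular
\begin{equation}\label{close}
(v,v_0)/D=1-2x_v\quad\text{with }x_v\in N\Z_N,\qquad\text{for all }v\in\Sigma .
\end{equation}

\section{Proof of the mean square estimates}

Put $X=mD$ and $M=X/N$; we may assume $M>1$. For $0<n<M$ define $\theta_n\in(0,\pi)$ by $\cos\theta_n=1-2n/M$. Then $\sin\theta_n=2\sqrt{n(M-n)}/M$, so
\begin{equation}\label{sines}
\sum_{1\le n\le M-1}\frac1{\sin\theta_n}\ll M .
\end{equation}
At most one $n$ is missing from this sum.

\medskip\noindent{\bf Proof of Theorem \ref{T1}(a).}
Let $ax^2+bxy+cy^2$ be the reduced form attached to $A$. Then $a\le D^{1/2}$, and $N\nmid a$ because $N$ is inert. We count the $(x,y)$ at which the form is at most $X$ and is congruent to $X$ modulo $N$. We must have $|y|\le2\sqrt{am}$. Given $y$, the integer $x$ lies in an interval of length at most $2\sqrt{X/a}$ and in at most two classes modulo $N$. So, uniformly in $A$,
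\[
\sum_{0<n<M}r_A(X-nN)\ll\sqrt{am}\,\Bigl(1+\frac{\sqrt{X/a}}N\Bigr)\le m^{1/2}D^{1/4}+\frac{mD^{1/2}}N=:U .
\]
Orthogonality of characters, followed by Cauchy's inequality in $n$, gives
\begin{align*}
\frac1h\sum_\Psi|\cE_k(\Psi,m)|^2&\ll X^\eps\,U\sum_A\sum_nr_A(X-nN)P_{k-1}(\cos\theta_n)^2\\
&\ll X^{2\eps}\,U\sum_nP_{k-1}(\cos\theta_n)^2 .
\end{align*}
By Bernstein's inequality $P_{k-1}(\cos\theta)^2\ll\min(1,1/(k\sin\theta))$ and \eqref{sines}, the last sum is $O(1+M/k)$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{T1}(b).}
Write $\cE_k(\Psi,m)=\sum_nc_nP_{k-1}(\cos\theta_n)$, with $c_n\ll X^\eps$ independent of $k$. On the unit sphere let $\nu=\sum c_n\nu_n$, where $\nu_n$ is the uniform probability measure on the circle of colatitude $\theta_n$. Let $\kappa$ be the operator of averaging over caps of radius $1/(2T)$. Since $P_\ell(\cos\theta)\ge1-\ell(\ell+1)\theta^2/4$, its eigenvalue in degree $\ell$ is at least $3/4$ when $\ell+1\le2T$. Parseval's formula gives
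\[
\sum_{k\le2T}(2k-1)|\cE_k(\Psi,m)|^2\ll\|\kappa\nu\|_2^2\ll T^2\int|\nu|(\mathcal B_x)\,d|\nu|(x),
\]
where $\mathcal B_x$ is the cap of radius $1/T$ about $x$. Let $x$ have colatitude $\theta_n$ and put $s_n=\sin\theta_n+1/T$. Then $\mathcal B_x$ meets $O(1+Ms_n/T)$ of the circles, and contains a proportion $O(1/(Ts_n))$ of each. By \eqref{sines} the right side is
\[
\ll X^{2\eps}\sum_n(T/s_n+M)\ll X^{2\eps}(T+M)^2 .
\]
Now divide by $T^2$. \qed

\medskip\noindent{\bf Proof of Corollary \ref{C1}.}
The first hypothesis implies $kN\ge D^{1/4+\eta/2}$. Under either hypothesis, the relevant mean square with $m=1$ is therefore $\ll D^{1-\eta/2+\eps}\ll h^2D^{-3\eta/8}$, by Siegel's bound. Apply Chebyshev's inequality, counting $1_K$ among the exceptions when $k=1$. \qed

\section{Stability mod $N$}

\subsection{Legendre polynomials as functions of the degree}
Normalize $\ord$ on $\overline\Q_N$ by $\ord N=1$. Call $\ell\ge0$ \emph{admissible} if $N^b\mid\ell(\ell+1)$, where $b=\ord 12$. For $N\ge5$ every $\ell$ is admissible. For any $N$, the integer $0$ and all $\ell\equiv3\pmod{12}$ are admissible.

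\begin{Lemma}\label{zeros}
{\rm(i)} If $N\ge5$ and $x\in N\Z_N$, then $P_\ell(1-2x)\equiv1\pmod{\ell(\ell+1)N\Z_N}$.

{\rm(ii)} Let $N$ be arbitrary, and let $F(\ell)=\sum_sc_sP_\ell(1-2x_s)$ be a finite sum with $c_s\in\overline\Z_N$ and $x_s\in N\Z_N$. If $\ell_0$ is admissible and $F(\ell_0)\ne0$, then $F$ vanishes at no more than $2\ord F(\ell_0)$ admissible integers.
\end{Lemma}

\begin{proof}
With $\lambda=\ell(\ell+1)$ we have
\begin{equation}\label{leg}
P_\ell(1-2x)=\sum_{j\ge0}\binom\ell j\binom{\ell+j}j(-x)^j=\sum_{j\ge0}\frac{(-x)^j}{(j!)^2}\prod_{i=0}^{j-1}\bigl(\lambda-i(i+1)\bigr).
\end{equation}
For $j\ge1$ the product is divisible by $\lambda$, and $\ord j!\le(j-1)/(N-1)$. This gives (i).

For (ii) put $\lambda=N^by$. As a polynomial in $y$, the product has coefficients of valuation at least
\[
\sum_{i=0}^{j-1}\bigl(\min(b,\ord i)+\min(b,\ord(i+1))\bigr)\ge2\sum_{i=1}^j\min(b,\ord i)\ge2\ord j!-\frac{2j}{N^b(N-1)} .
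\]
Since $N^b(N-1)\ge4$, the $j$-th term of \eqref{leg} is a polynomial in $y$ of degree at most $j$ with coefficients of valuation at least $j/2$. Hence $F(\ell)=\Phi(N^{1/2}y)$ for a power series $\Phi(t)$ with integral coefficients in a finite extension of $\Q_N$. Distinct admissible $\ell$ give distinct points $t=N^{1/2}y$, all of valuation at least $1/2$. If $t_1,\dots,t_Z$ among them are zeros, then $\Phi(t)=\Phi_1(t)\prod(t-t_i)$ with $\Phi_1$ integral. Evaluating at the point attached to $\ell_0$ gives $\ord F(\ell_0)\ge Z/2$.
\end{proof}

The lemma also shows that exact stability hardly depends on the weight. Let $N\ge5$. The number $\cE_1(1_K,m)$ is a sum of non-negative integers. If it is zero, then $\cE_k(\Psi,m)=0$ for all $k$ and $\Psi$. If it is not, then $\cE_k(1_K,m)=0$ for at most $2\ord\cE_1(1_K,m)$ values of $k$, and so for none when $N\ge C(\eps)(mD)^{1/2+\eps}$.

\subsection{Proof of Theorem \ref{T2}}
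Let $\cO$ be the valuation ring of $\cN$. Let $E$ be the Eisenstein series of weight $2$ and level $N$ with constant term $(N-1)/24$ and $a_m(E)=\sigma(m)$. On the finite set $\Pi=\cF_{2k}(N)\sqcup\cF_2(N)\sqcup\{E\}$ define functions $t_m$ and $\omega$ by
\[
(t_m,\omega)=
\begin{cases}
(m^{1-k}a_m(f),\ \Lambda(f,\Psi))&\text{at }f\in\cF_{2k}(N),\\
(a_m(g),\ -\Lambda(g,\Psi))&\text{at }g\in\cF_2(N),\\
(\sigma(m),\ -\mathbf 1_{\Psi=1_K}12h^2/(N-1))&\text{at }E .
\end{cases}
\]
By \eqref{MR}, \eqref{E} and Lemma \ref{zeros}(i),
\[
\sum_\Pi\omega t_m=\cE_k(\Psi,m)-\cE_1(\Psi,m)\in k(k-1)N\cO .
\]
The relation $t_mt_n=\sum_{d\mid(m,n)}d\,t_{mn/d^2}$ holds on all of $\Pi$. So the $\cO$-span $\mathbb T$ of the $t_m$ is a ring, and $\sum_\Pi\omega t\in k(k-1)N\cO$ for every $t\in\mathbb T$.

Let $\Pi_{\bar a}$ be the subset of $\Pi$ where $t_n\equiv\bar a(n)$ for all $n$ prime to $N$. By interpolation, some $e\in\mathbb T$ is congruent modulo $\cN$ to the characteristic function of $\Pi_{\bar a}$. Then $e^{N^s}$ converges to that function as $s\to\infty$. Taking $t=e^{N^s}t_m$ with $s$ large, we obtain
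\[
\sum_{\Pi_{\bar a}}\omega t_m\in k(k-1)N\cO .
\]
This is the theorem, provided that $\Pi_\sigma$ contains no $g\in\cF_2(N)$.

Suppose it contains such a $g$. The reduction of $g-E$ has non-zero constant term and is killed by $q\,d/dq$. Forms of weight $2$ on $\Gamma_0(N)$ reduce modulo $N$ to forms of level one and weight $N+1$ \cite[\S3]{Se1}, so this reduction has filtration $N+1$. But $q\,d/dq$ kills no non-zero form whose filtration is prime to $N$ \cite[Lemma 5]{SD}. This contradiction completes the proof. \qed

\section{Application to non-vanishing: the trivial character}

\subsection{Proof of Theorem \ref{T3}(a)}
Let $\Psi=1_K$, with $N$ arbitrary for the moment, and put
\[
F(\ell)=\sum_i\frac{12u}{w_i}\sum_{v\in X_i}P_\ell\bigl((v,v_0)/D\bigr).
\]
By \eqref{close}, Lemma \ref{zeros}(ii) applies to $F$. By \eqref{mass} we have $F(0)=12h$, and by \eqref{crit} we have $F(k-1)=0$ whenever $S_k(1_K)=0$. Therefore
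\begin{equation}\label{count}
\#\{\ell\text{ admissible}:S_{\ell+1}(1_K)=0\}\le2\ord(12h).
\end{equation}
For $N\ge5$ this is the first assertion. Moreover, if $N\ge5$ and $S_k(1_K)=0$, each inner sum in $F(k-1)$ vanishes. By Lemma \ref{zeros}(i), $N$ then divides every $|X_i|$. In view of \eqref{small} this forces $N\ll_\eps D^{1/4+\eps}$. \qed

\subsection{Descending from a large weight to a small one}
Part (b) rests on congruences at many auxiliary primes. They come from the Frobenius identity that also underlies Schur's congruence for Legendre polynomials.

\begin{Proposition}\label{descent}
There is an absolute constant $C$ with the following property. Let $\Psi$ be arbitrary, let $\ell\equiv\ell_0\pmod2$, and suppose that $\ell\ge C((\ell_0+1)\log D)^3$. If $\mu_i$ annihilates $\cH_\ell$, then it annihilates $\cH_{\ell_0}$.
\end{Proposition}

Call a prime $p>5$ \emph{good} for $\ell$ if $\ell=d_0+d_1p+d_2p^2$ with integers $d_0,d_1,d_2\in[p/10,p/7]$.

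\begin{Lemma}\label{primes}
There is a constant $c>0$ such that, for all large $\ell$, the good primes in $I=[(8\ell)^{1/3},(9\ell)^{1/3}]$ have product at least $\exp(c\ell^{1/3})$.
\end{Lemma}

\begin{proof}
Let $P=(8\ell)^{1/3}$. The equidistribution estimate of \cite[\S1]{MRSTT} includes the following statement: for an interval $I\subset[P,2P]$ and real $x,y=O(\exp(\log^{5/4}P))$,
\[
\sum_{p\in I}e^{2\pi i(x/p+y/p^2)}=\int_Ie^{2\pi i(x/t+y/t^2)}\frac{dt}{\log t}+O\Bigl(\frac P{\log^2P}\Bigr).
\]
Take $(x,y)=(n_1\ell,n_2\ell)$ with fixed integers $(n_1,n_2)\ne(0,0)$. For large $\ell$ the derivative of $x/t+y/t^2$ on $I$ is monotone and at least $2/9$ in absolute value, so the integral is $O(1)$. By Weyl's criterion the points $(\ell/p,\ell/p^2)$, $p\in I$, become equidistributed modulo $1$. Thus both fractional parts lie in $[1/9,1/8]$ for a positive proportion of the primes in $I$. Also $\ell/p^3\in[1/9,1/8]$. For these primes the three digits of $\ell$ lie in $[p/9-1,p/8]$, so they are good. The prime number theorem finishes the proof.
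\end{proof}

\begin{Lemma}\label{cong}
Suppose that $\mu_i$ annihilates $\cH_\ell$, that $p\nmid ND$ is good for $\ell$, and that $\ell_0\le p/20$ has the parity of $\ell$. Then for every $v'\in X_i$,
\[
\sum_{v\in X_i}\Psi(v)P_{\ell_0}\bigl((v,v')/D\bigr)\equiv0\pmod p\qquad\text{in }\Z[\Psi]\otimes\Z_p .
\]
\end{Lemma}

\begin{proof}
Identify $R_i\otimes\Z_p$ with $M_2(\Z_p)$, and attach to $v=\left(\begin{smallmatrix}b&c\\-a&-b\end{smallmatrix}\right)$ the polynomial $q_v(t)=at^2+2bt+c$. Let $W_d$ be the $\Z_p$-module of functions on the sphere spanned by the coefficients of $q_v(t)^d$. The linear form $v\mapsto q_v(t)$ is isotropic, so $W_d\subset\cH_d\otimes\Q_p$. The module $W_d$ is stable under $\mathfrak{sl}_2(\Z_p)$, which acts by derivations.

Put $Z_d(v)=P_d((v,v')/D)$. Then
\[
Z_d(v)=\binom{2d}d(4D)^{-d}\sum_{s=0}^{2d}(-1)^s\binom{2d}s^{-1}\,[t^s]q_v^d\cdot[t^{2d-s}]q_{v'}^d .
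\]
Indeed, both sides are invariant kernels, harmonic of degree $d$ in each variable, and they agree when $q_v=q_{v'}=2bt$ with $b^2=-D$. Hence $Z_d\in W_d$ if $2d<p$.

By hypothesis $\sum_v\Psi(v)q_v(t)^\ell=0$. Modulo $p$ we have
\[
q_v(t)^\ell\equiv q_v(t)^{d_0}q_v(t^p)^{d_1}q_v(t^{p^2})^{d_2}.
\]
Since each $2d_j<p$, the coefficient of $t^{s_0+s_1p+s_2p^2}$ on the right, for $0\le s_j<p$, is the single product $\prod_j[t^{s_j}]q_v^{d_j}$. So $\mu_i$ vanishes modulo $p$ on the product module $W=W_{d_0}W_{d_1}W_{d_2}$. It remains to show that $Z_{\ell_0}\in W$.

We use Adams' formula \cite[Ch.~XV]{WW}: with $C_s=\binom{2s}s$,
\[
P_dP_{d'}=\sum_{s=0}^{\min(d,d')}\frac{C_{d-s}C_sC_{d'-s}}{C_{d+d'-s}}\cdot\frac{2(d+d'-2s)+1}{2(d+d'-s)+1}\,P_{d+d'-2s}.
\]
Suppose $2(d+d')+1<p$. Then all these coefficients are $p$-adic units. Also the Casimir operator, which is $p$-integral, acts on $Z_n$ by $n(n+1)$, and these eigenvalues are distinct modulo $p$ for $n\le d+d'$. So an $\mathfrak{sl}_2(\Z_p)$-stable module containing $Z_dZ_{d'}$ contains every $Z_{d+d'-2s}$.

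Put $e=d_2+\ell_0$. Then $e\equiv d_0+d_1\pmod2$, and
\[
|d_0-d_1|\le3p/70\le e\le p/7+p/20<p/5\le d_0+d_1 .
\]
Taking $(d,d')=(d_0,d_1)$ gives $Z_e\in W_{d_0}W_{d_1}$, so $Z_eZ_{d_2}\in W$. Taking $(d,d')=(e,d_2)$ then gives $Z_{\ell_0}\in W$. Both steps are allowed, since $d+d'\le12p/35$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{descent}.}
For $v'\in X_i$ put
\[
\alpha=(4D)^{\ell_0}\sum_{v\in X_i}\Psi(v)P_{\ell_0}((v,v')/D).
\]
We have $2(v,v')\in\Z$ and $2^{\ell_0}P_{\ell_0}\in\Z[x]$. So $\alpha\in\Z[\Psi]$, and all its conjugates are at most $12h(4D)^{\ell_0}$ in absolute value. If $C$ is large, then $\ell_0\le p/20$ for all $p\in I$. By the two lemmas, $\alpha$ is divisible by a rational integer at least $\exp(c\ell^{1/3})/((9\ell)^{1/3}D)$; the denominator allows for the primes of $I$ dividing $ND$. For large $C$ this exceeds the bound on the conjugates, so $\alpha=0$. As this holds for every $v'\in X_i$, the squared norm of $\mu_i$ on $\cH_{\ell_0}$ is zero. \qed

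\subsection{Proof of Theorems \ref{T3}(b) and \ref{T4}(c)}
We have $S_1(1_K)>0$. By \eqref{count}, we also have $S_{\ell_0+1}(1_K)>0$ for some $\ell_0\equiv3\pmod{12}$ with $\ell_0\le3+24\ord(12h)\ll\log D$. Theorem \ref{T3}(b) follows from \eqref{crit} and Proposition \ref{descent}, applied with $\ell_0=0$ if $k$ is odd and with this odd $\ell_0$ if $k$ is even.

For Theorem \ref{T4}(c) we use the following consequence of taking norms.
\begin{equation}\label{norm}
\parbox{0.82\textwidth}{A non-zero algebraic integer whose conjugates are at most $H$ in absolute value has $\ord\le\log H/\log N$ under some embedding into $\overline\Q_N$.}
\end{equation}
If $(1,N)$ is not exceptional for $\Psi$, then $\mu_i(1)\ne0$ for some $i$. Apply Lemma \ref{zeros}(ii) to $F(\ell)=\sum_{v\in X_i}\Psi(v)P_\ell((v,v_0)/D)$, using the embedding that \eqref{norm} provides for $F(0)$. This gives \eqref{count} for $\Psi$, with $2\log(12h)/\log N$ on the right. The rest of the argument is unchanged. \qed

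\section{Application to non-vanishing: arbitrary characters}

\subsection{Independence of points}
The key to Theorem \ref{T4}(a) is that a measure on few points of $\Sigma$ cannot annihilate $\cH_\ell$.

\begin{Proposition}\label{indep}
Let $\ell\ge1$ and $Q=2\ell$, and let $n_0$ be the least integer with $N^{n_0}>Q^4$. If $4n_0(r-1)\le\ell$, then no non-zero $\overline\Q_N$-valued measure supported on $r$ points of $\Sigma$ annihilates $\cH_\ell$.
\end{Proposition}

Since $\dim\cH_\ell=2\ell+1$, this is best possible up to a factor $O(n_0)=O(\log2\ell)$. It amounts to the linear independence of the $\ell$-th powers of $r$ binary quadratic forms. The usual Wronskian argument for such questions (see \cite{NS}) requires $r\ll\ell^{1/2}$. We use the $N$-adic position of the points instead.

\medskip\noindent{\it Coordinates.}
With $\beta$ as in \eqref{param}, put $z=N^{1/2}\beta$ and $z'=N^{1/2}\bar\beta$. By \eqref{param} there are linear coordinates on $V\otimes\overline\Q_N$ in which the quadratic form is $D(\xi_0^2-\xi_+\xi_-)$ and
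\[
(\xi_0,\xi_+,\xi_-)=(1+zz',\,2z,\,2z')/(1-zz').
\]
Treating $z,z'$ as independent variables, we view $\cH_\ell\otimes\overline\Q_N$ as a space of power series. Normalize $|N|=1/N$. For $\rho<1$ let $\|\cdot\|_\rho$ be the Gauss norm on the bidisc $|z|,|z'|\le\rho$.

For two points of $\Sigma$, the differences of their $z$-coordinates and of their $z'$-coordinates have the same absolute value. We call it their distance. For distinct points it is one of $N^{-1/2},N^{-3/2},\dots$. The group $R_N^\times$ preserves $\cH_\ell\otimes\overline\Q_N$ and acts transitively and isometrically on $\Sigma$. It acts by composites of maps
\[
(z,z')\mapsto\Bigl(\frac{z-\alpha}{1-\alpha'z},\frac{z'-\alpha'}{1-\alpha z'}\Bigr),\qquad(z,z')\mapsto(\zeta z,\zeta^{-1}z'),
\]
with $(\alpha,\alpha')\in\Sigma$ and $|\zeta|=1$. These preserve $\|\cdot\|_\rho$ when $|\alpha|\le\rho$.

\medskip\noindent{\it A basis.}
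Put $y=z'/(1-zz')$. The isotropic linear form $-\xi_+/2+\xi_0t-\xi_-t^2/2$ equals $(t-z)(1-y(t-z))$. For $0\le j\le\ell$, the coefficient of $t^{\ell-j}$ in its $\ell$-th power is $(-1)^j\binom\ell jY_j$, where
\begin{equation}\label{Y}
Y_j=\sum_{n=0}^\ell\binom\ell n\binom{\ell+n}n\binom{j+n}n^{-1}y^nz^{j+n}.
\end{equation}
Put $Y_{-j}(z,z')=Y_j(z',z)$. Each $Y_j$ with $j\ge0$ is $z^j$ times a series in $zz'$ with constant term $1$. So the $Y_j$ with $|j|\le\ell$ form a basis. For $j\geq 0$, the coordinates of a harmonic polynomial along $Y_j$ and $Y_{-j}$ are its Taylor coefficients of $z^j$ and $z'^j$. A power of $N$ dividing a binomial coefficient $\binom sn$ is at most $s$, and hence
\[
\|Y_j\|_\rho\le Q\rho^{|j|}.
\]

For $a\in\Sigma$ let $Y_j^a=Y_j\circ\tau$, where $\tau\in R_N^\times$ moves $a$ to the origin. This is well defined up to a unit. If $a$ is within distance $\rho$ of the origin, then
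\begin{equation}\label{coef}
Y=\sum_jc_jY_j^a\quad\Longrightarrow\quad|c_j|\rho^{|j|}\le\|Y\|_\rho .
\end{equation}
For a measure $\mu$ and any $\rho>0$ set $\|\mu\|_{a,\rho}=\max_j|\mu(Y_j^a)|\rho^{-|j|}$. For $a$ and $\rho$ as in \eqref{coef}, it follows that
\begin{equation}\label{centre}
\|\mu\|_{0,\rho}\le Q\|\mu\|_{a,\rho}.
\end{equation}

\medskip\noindent{\bf Proof of Proposition \ref{indep}.}
We prove the following by induction on $r$.

\smallskip
\emph{Let $\mu$ have support $S\subset\Sigma$ with exactly $r\ge1$ points, and suppose that $e:=4n_0(r-1)\le\ell$. Then there is $a\in S$ such that the $\mu(Y_j^a)$ are not all zero and}
\begin{equation}\label{tail}
|\mu(Y_i^a)|\rho^{-|i|}\le Q^2N^{-n_0}\|\mu\|_{a,\rho}\qquad\text{if }|i|\ge e+n_0,\ \ \rho>0,\ \ \rho\ge N\diam S .
\end{equation}

For $r=1$ this is clear, since $Y_0(0)=1$ and $Y_i(0)=0$ for $i\ne0$.

Let $r\ge2$ and $\rho=\diam S$. Group together the points at distance less than $\rho$. This partitions $S$ into clusters $S_1,\dots,S_s$ with $s\ge2$, each of diameter at most $\rho/N$. Write $\mu=\sum\nu_b$ accordingly. The induction hypothesis gives points $a_b\in S_b$, and \eqref{tail} holds for $\nu_b$ at radius $\rho$ when
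\[
|i|\ge m_b:=4n_0(|S_b|-1)+n_0 .
\]
Number the clusters so that $M=\|\nu_1\|_{a_1,\rho}>0$ is the largest of the $\|\nu_b\|_{a_b,\rho}$, and move $a_1$ to the origin. Since $Q^2N^{-n_0}<1$, there is a $j$ with $|j|<m_1$ and $|\nu_1(Y_j)|=M\rho^{|j|}$. Exchanging $z$ and $z'$ if necessary, we may assume $j\ge0$. We shall modify $Y_j$ so that it becomes negligible on the other clusters.

\smallskip
{\it Construction.} Let $z_b$ be the $z$-coordinate of $a_b$. The $z_b$ are at mutual distance exactly $\rho$, so they have distinct residues once the disc $|z|\le\rho$ is scaled to the unit disc. The Chinese remainder theorem over the valuation ring gives a polynomial $U(z)=\sum U_iz^i$ with
\[
\|U\|_\rho\le1,\qquad U\equiv1\bmod z^{m_1-j},\qquad U\equiv0\bmod(z-z_b)^{m_b+n_0}\quad(b\ge2),
\]
whose degree is less than the sum of the degrees of the moduli. Put
\[
H=\frac{j!}{(j+n_0)!}\,z^{j+n_0}U,\qquad g=H^{(n_0)}=\sum_ig_iz^i .
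\]
Then
\[
j\le\deg g<\sum_b(m_b+n_0)=4n_0r-2n_0s\le e\le\ell .
\]
Also $g_{j+i}=U_i\binom{j+i+n_0}{n_0}\binom{j+n_0}{n_0}^{-1}$ and $j+n_0\le Q$. Therefore
\begin{equation}\label{g}
g\equiv z^j\bmod z^{m_1},\qquad|g_i|\rho^i\le Q\rho^j .
\end{equation}
Let $Y=\sum g_iY_i$. By \eqref{Y},
\[
Y=\sum_{n=0}^\ell\binom\ell n\binom{\ell+n}ny^nG_n(z),\qquad G_n=\sum_ig_i\binom{i+n}n^{-1}z^{i+n}.
\]
The $n$-th term has norm at most $Q^2\rho^{j+2n}\le Q^2N^{-n}\rho^j$. For $n\le n_0$ we have $G_n=n!\,H^{(n_0-n)}$, which is divisible by $(z-z_b)^{m_b}$ for every $b\ge2$.

\smallskip
{\it The other clusters.} Fix $b\ge2$ and expand $Y=\sum c_iY_i^{a_b}$. By \eqref{coef}, $|c_i|\rho^{|i|}\le Q^2\rho^j$ for all $i$. Moreover $c_i$ is a Taylor coefficient of degree $|i|$ in coordinates centred at $a_b$. If $|i|<m_b$, the terms $n\le n_0$ do not contribute to it, and so $|c_i|\rho^{|i|}\le Q^2N^{-n_0}\rho^j$. Using this for $|i|<m_b$, and \eqref{tail} for $|i|\ge m_b$, we get
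\[
|\nu_b(Y)|\le Q^4N^{-n_0}M\rho^j<M\rho^j .
\]

{\it The first cluster.} By \eqref{g} and \eqref{tail},
\[
|\nu_1(Y)-\nu_1(Y_j)|\le Q^3N^{-n_0}M\rho^j<M\rho^j .
\]

{\it Conclusion.} It follows that $|\mu(Y)|=M\rho^j$. By \eqref{g} there is an index $0\le i_0\le e$ with $|\mu(Y_{i_0})|\rho^{-i_0}\ge M/Q>0$. On the other hand $\|\mu\|_{0,\rho}\le QM$ by \eqref{centre}. So if $\rho'\ge N\rho$ and $|i|\ge e+n_0$, then
\[
|\mu(Y_i)|\rho'^{-|i|}\le QM(\rho/\rho')^{|i|}\le Q^2(\rho/\rho')^{|i|-i_0}\,|\mu(Y_{i_0})|\rho'^{-i_0}\le Q^2N^{-n_0}\|\mu\|_{0,\rho'} .
\]
This is \eqref{tail} for $\mu$, with $a=a_1$. \qed

\subsection{Proof of Theorem \ref{T4}(a)}
If $(k,\Psi)=(1,1_K)$, the hypothesis with $C(\eps)$ large gives $N-1>12h$, and Section 1.2 applies. Otherwise $\cA_k(\Psi)=S_k(\Psi)$. Put $\ell=k-1$, choose $i$ as in \eqref{small} with $\eps/2$ in place of $\eps$, and let $r=|X_i|$. By \eqref{crit} it suffices to show that $\mu_i$ does not annihilate $\cH_\ell$.

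This is clear if $r=1$. If $r\ge2$, then $r\ll_\eps D^{1/2+\eps/2}/N$ and $\log r\ll\log D$. By taking $C(\eps)$ large we can therefore make $\ell/(r\log r)$ exceed any absolute constant. Since $n_0\ll\log2\ell$, this gives $4n_0(r-1)\le\ell$. Now apply Proposition \ref{indep}, after embedding $\Q(\Psi)$ in $\overline\Q_N$. \qed

\subsection{Proof of Theorem \ref{T4}(b)}
By part (a) we may assume $N\ll_\eps D^{1/2+\eps}$. Write
\[
F(\ell):=S_{\ell+1}(\Psi)=uh+\sum_{0<n<D/N}c_nP_\ell(1-2nN/D),
\]
where $c_n\in\Z[\Psi]$ has all its conjugates $O_\eps(D^\eps)$. For an integer $T\ge1$, the function
\[
J(\cos\theta)=\Bigl(\frac{\sin(T\theta/2)}{T\sin(\theta/2)}\Bigr)^4
\]
is a polynomial $\sum_{\ell\le2T-2}\beta_\ell P_\ell(\cos\theta)$. It satisfies $J(1)=1$, and $0\le J(1-2x)\le\min(1,T^{-4}x^{-2})$ for $0<x\le1$. Hence
\[
\sum_{\ell\le2T-2}\beta_\ell F(\ell)=uh+O_\eps\Bigl(\frac{D^{1+\eps}}{T^2N}\Bigr).
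\]
By Siegel's bound this is non-zero for some $T\ll_\eps D^{1/4+\eps}N^{-1/2}$. So $F(\ell_0)\ne0$ for some $\ell_0<2T$.

By \eqref{leg}, $D^{\ell_0}F(\ell_0)$ is an algebraic integer, and its conjugates are $O(D^{\ell_0+2})$. By \eqref{norm} there is an embedding into $\overline\Q_N$ under which $\ord F(\ell_0)\ll T\log D$. Lemma \ref{zeros}(ii) now shows that $F$ has $O(T\log D)$ zeros. Since $\cA_k(\Psi)=F(k-1)$ for $k\ge2$ and $\eps$ is arbitrary, the theorem follows. \qed

\end{document}
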